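\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Len}{\operatorname{Len}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theom}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Lengths of toric Fano varieties]
{Lengths of toric Fano varieties of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that lengths of Fano varieties of Picard number one, not
necessarily $\Q$-factorial, violate the ascending chain condition in
every dimension at least five. The examples are toric. For toric
varieties, we prove that the condition holds once the rank of the
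class group is bounded.
\end{abstract}

\maketitle

\section*{Introduction}

A Fano variety is a normal complex projective variety $X$, with log
canonical singularities, such that $-K_X$ is $\Q$-Cartier and ample.
If $X$ has Picard number one, its cone of curves is a single ray. The
{\em length} of this ray is
$$
l(X)=\min\{-K_X\cdot C;\ C\subset X \mbox{ an integral curve}\}.
$$
A related invariant is the {\em Fano index} $i(X)$, the largest real
number $i$ such that $-K_X\equiv iH$ for a Cartier divisor $H$. The
length is an integer multiple of the index.

Fujino and Ishitsuka~\cite{FI} conjectured that the lengths of
$\Q$-factorial Fano varieties of Picard number one and fixed dimension
satisfy the ascending chain condition. They proved this for toric
varieties. The analogous statement for the Fano index is a theorem of
Hacon, McKernan and Xu~\cite{HMX}, and it does not require
$\Q$-factoriality. This raises the question whether $\Q$-factoriality
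can be dropped for lengths as well. We show that it cannot, even for
toric varieties, and we extend the theorem of Fujino and Ishitsuka to
class groups of any bounded rank.

Let $r(X)$ be the rank of the divisor class group of $X$. Denote by
$\Len_d$ the set of lengths of $d$-dimensional toric Fano varieties
of Picard number one, and by $\Len_d(r)$ the subset obtained by
requiring $r(X)\le r$. The $\Q$-factorial case is $r=1$.

\begin{theom}\label{main}
The following hold for $d$-dimensional toric Fano varieties $X$ of
Picard number one.
\begin{itemize}
\item[(1)] There is an absolute constant $\delta>0$ such that the
closure of $\Len_d$ contains $[0,\delta]$ for every $d\ge 5$. In
particular, $\Len_d$ does not satisfy the ascending chain condition
for $d\ge 5$.
\item[(2)] The set $\Len_d(r)$ satisfies the ascending chain condition
for all $d$ and $r$.
\item[(3)] For $\epsilon>0$ there is a constant $C=C(d,\epsilon)$
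such that
$$
l(X)\ge \epsilon \quad\Longrightarrow\quad i(X)\ge C^{-r(X)}.
$$
The exponential order is optimal for $d\ge 5$: there is a sequence of
such varieties with $l(X)\ge \delta/2$, $r(X)\to\infty$ and
$i(X)\le \exp(-r(X)/6)$.
\end{itemize}
\end{theom}

The lower bound in (3) is obtained by Diophantine approximation of
the coefficients of an anticanonical divisor, a technique familiar
from Shokurov's work~\cite{Sho}. Combined with~\cite{HMX}, it gives (2).
For (1), we construct an anticanonical polytope with a long chain of
triangular faces. Along the chain, edge lengths are multiplied by $2$
or by $1/3$. The chain forces the Picard number to be one, by the
indecomposability criterion of Shephard~\cite{She} and
McMullen~\cite{McM}. The main work is to make the polytope
anticanonical without creating short edges elsewhere.

Theorem~\ref{main} falls short of deciding the conjecture of Fujino
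and Ishitsuka as they stated it, since our examples are not
$\Q$-factorial. It does show that any proof of the conjecture must use
that hypothesis. We do not decide whether $\Len_3$ and $\Len_4$ satisfy
the ascending chain condition.

\section{Toric Fano varieties}

We collect here the translation of our invariants into convex
geometry. Our reference for toric varieties is~\cite{CLS}.

Let $M$ be a lattice of rank $d$, and let $P\subset M_\R$ be a
$d$-dimensional rational polytope. Let $\nu_i$ be the primitive inner
normals of its facets. The normal fan of $P$ defines a projective
toric variety $X$, with one invariant prime divisor $D_i$ for each
facet. We have $-K_X=\sum_iD_i$, and $P$ has $d+r(X)$ facets. If a
facet is given by $\langle \nu_i,x\rangle+c_i\ge 0$, we call the left
hand side the {\em lattice distance} from $x$ to the facet.

We say that $P$ is {\em anticanonical} if its facets are given by
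$$
\ell_i(x):=\langle \nu_i,x\rangle+1\ge 0.
$$
Then $X$ is a Fano variety, with log terminal singularities, and every
toric Fano variety arises in this way.

The {\em length} of an edge $[x,x']$ is the number $\lambda>0$ for
which $(x'-x)/\lambda$ is a primitive vector of $M$. The edges of an
anticanonical polytope correspond to the invariant curves of $X$, and
their lengths are the degrees of $-K_X$ on these curves. Under the
torus action, any curve degenerates to an effective invariant cycle
with integer coefficients. Hence $l(X)$ is the length of the shortest
edge of $P$.

A divisor $\sum_id_iD_i$ is Cartier if and only if for every vertex
$x$ of $P$ there is $m_x\in M$ such that
$\langle \nu_i,m_x\rangle=-d_i$ for all facets through $x$. For
$\Q$-Cartier divisors, one takes $m_x\in M_\Q$.

\begin{lem}[cf.~\cite{She,McM}]\label{triangles}
Let $\Theta_0,\ldots,\Theta_s$ be triangular faces of an anticanonical
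polytope $P$, such that consecutive triangles share an edge. Assume
that every facet of $P$ contains a vertex of some $\Theta_j$. Then $X$
has Picard number one.
\end{lem}

\begin{proof}
Let $\sum_id_iD_i$ be $\Q$-Cartier. For every edge $[x,x']$, the vector
$m_x-m_{x'}$ is parallel to $x-x'$. For $-K_X$ we have $m_x=x$. After
subtracting rational multiples of $K_X$ and of a principal divisor, we
may therefore assume that $m_x=0$ at both ends of an edge of
$\Theta_0$. At the third vertex, $m_x$ is parallel to two independent
edges, so it vanishes too. Continuing along the chain, we get $m_x=0$
at all vertices of all $\Theta_j$. Hence every $d_i$ is zero.
\end{proof}

\section{The set $\Len_d(r)$}

\begin{prop}\label{index}
Let $X$ be a $d$-dimensional toric Fano variety of Picard number one
with $l(X)\ge\epsilon>0$. Then $l(X)\le d+1$ and $i(X)\ge C^{-r(X)}$,
where $C>1$ depends only on $d$ and $\epsilon$.
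\end{prop}

\begin{proof}
Let $P$ be the anticanonical polytope of $X$. The origin is a convex
combination of at most $d+1$ vertices. One of them, say $x_0$, has
weight at least $\frac{1}{d+1}$. Since $\ell_i(0)=1$, the numbers
$a_i=\ell_i(x_0)$ satisfy
$$
0\le a_i\le d+1 \mbox{ for all } i.
$$
Choose a vertex adjacent to $x_0$, and a facet $j$ containing this
vertex but not $x_0$. Then $a_j$ is a positive integer multiple of the
length of the edge between the two vertices. Thus
$\epsilon\le l(X)\le a_j\le d+1$.

Let $x$ be any vertex. Let $I$ be a set of at most $d+1$ facets
through $x$, whose normals span the dual space. The function
$\sum_{i\in I}\ell_i$ attains its minimum on $P$ only at $x$, and is at
most $(d+1)^2$ at $x_0$. There is an edge path from $x_0$ to $x$ along
which it decreases. On this path, $0\le \ell_i\le (d+1)^2$ for
$i\in I$. If $e\in M$ is the primitive direction of an edge of the
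path, it follows that
$$
|\langle \nu_i,e\rangle|\le (d+1)^2/\epsilon \mbox{ for } i\in I.
$$
Let $\Lambda\subseteq \Z^I$ be the subgroup generated by these vectors
$(\langle \nu_i,e\rangle)_{i\in I}$. Since
$a_i=\langle \nu_i,x_0-x\rangle$ for $i\in I$, the vector
$(a_i)_{i\in I}$ belongs to $\Lambda_\R$.

For given $d$ and $\epsilon$, there are only finitely many
possibilities for $\Lambda$. So there are positive integers $D$ and
$Q>\max\{1,1/\epsilon\}$, depending only on $d$ and $\epsilon$, such that
\begin{itemize}
\item[(i)] $D\cdot(\Lambda_\R\cap \Z^I)\subseteq\Lambda$;
\item[(ii)] every point of $\Z^I$ within distance $1/Q$ of
$\Lambda_\R$, in the maximum norm, lies in $\Lambda_\R$.
\end{itemize}
By Dirichlet's theorem~\cite[Chapter I]{Cas}, there are integers $d_i$
and $1\le N\le Q^{d+r(X)}$ with $|Na_i-d_i|\le 1/Q$ for all $i$. By (i)
and (ii), for each pair $(x,I)$ there is $m\in M$ with
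$\langle \nu_i,m\rangle=-Dd_i$ for $i\in I$. Fix $d$ facets through $x$
with independent normals. They determine $m$, and we may add to them
any other facet through $x$. Therefore $L=\sum_iDd_iD_i$ is Cartier.

We have $0\le d_i\le (d+2)N$ for all $i$, and $d_j\ge\epsilon-1/Q>0$.
So $L$ is effective and nonzero, and $(d+2)DN\sum_iD_i-L$ is effective.
As the Picard number is one, we obtain
$$
i(X)\ge \frac{1}{(d+2)DQ^{d+r(X)}}.
$$
The claim follows, since $r(X)\ge 1$.
\end{proof}

We use the following special case of~\cite[Corollary 1.10]{HMX}.

\begin{thm}[\cite{HMX}]\label{hmx}
The Fano indices of log canonical Fano varieties of fixed dimension
satisfy the ascending chain condition.
\end{thm}

\begin{cor}\label{acc}
The set $\Len_d(r)$ satisfies the ascending chain condition.
\end{cor}

\begin{proof}
Suppose that $l(X_1)<l(X_2)<\cdots$ belong to $\Len_d(r)$. By
Proposition~\ref{index} with $\epsilon=l(X_1)$, the integers
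$l(X_n)/i(X_n)$ are bounded. They are constant on a subsequence, and on
this subsequence $i(X_n)$ is strictly increasing. This contradicts
Theorem~\ref{hmx}.
\end{proof}

\section{The polytopes $\Pi(a,h,\sigma)$}

By Corollary~\ref{acc}, an increasing sequence of lengths needs
polytopes with unboundedly many facets. In this section we construct a
three-dimensional polytope $\Phi$ with a long chain of triangular
faces. We also exhibit it as a Minkowski summand of a polytope $\Psi$
whose facets all have lattice distance $1$ or $101$ from one point.

\begin{defn}
A {\em ladder} is a sequence $\lambda_1,\ldots,\lambda_{s+1}$, with
$s\ge 1$, such that
\begin{itemize}
\item[(i)] $\lambda_1=1$, and
$\lambda_{b+1}\in\{\lambda_b/3,\,2\lambda_b\}$ for $1\le b\le s$;
\item[(ii)] $\lambda_{s+1}\le\lambda_b\le 1/3$ for $2\le b\le s+1$.
\end{itemize}
We set $(\alpha_b,\beta_b)=(1,3)$ if $\lambda_{b+1}=\lambda_b/3$, and
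$(\alpha_b,\beta_b)=(2,1)$ otherwise. Thus
$\alpha_b\lambda_b=\beta_b\lambda_{b+1}\le 1$ and $\alpha_1=1$.
\end{defn}

\begin{lem}\label{ladder}
Let $\lambda=2^p3^{-q}\le 1/18$, with $p,q$ positive integers. Then
there is a ladder with $s=p+q$ and $\lambda_{s+1}=\lambda$.
\end{lem}

\begin{proof}
Starting from $1$, we perform $p$ doublings and $q$ divisions by $3$,
keeping the current value $\mu$ at least $\lambda$. As long as some
operation remains, a division remains, because the final value is
$\lambda$. If $\mu\ge 3\lambda$, we divide. If $\mu<3\lambda$, a
doubling must remain as well, and we double. The first step is a
division, and every doubling gives a value less than $6\lambda\le 1/3$.
\end{proof}

Let $M$ be the lattice of integer sequences $(t_b)_{b\in\Z}$ whose
second difference
$$
u=t_{b-1}-2t_b+t_{b+1}
$$
is independent of $b$. It has rank three, and $t_{b-1},t_b,u$ is a
basis of the dual lattice for every $b$. Let $y\in M$ be the constant
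sequence $1$, and define $e_b\in M$ by
$$
t_j(e_b)=\tfrac12(j-b)(j-b+1).
$$
At $e_b$ we have $t_{b-1}=t_b=0$ and $t_{b-2}=t_{b+1}=u=1$. A point
$x$ of the plane $t_b=0$ equals $t_{b+1}(x)e_b+t_{b-1}(x)e_{b+1}$.

Fix a ladder and an even integer $B\ge s+2$. Consider the linear forms
\begin{align*}
t_*&=\tbinom{B}{2}u-t_0-t_{B-1},\\
g_b&=\alpha_bt_{b+1}+\beta_bt_{b-1}-(\alpha_b+\beta_b+100)t_b
\qquad(1\le b\le s).
\end{align*}
We compute
\begin{gather*}
t_*(e_b)=b(B-b),\qquad t_*(y)=-2,\\
g_b(e_b)=\alpha_b,\qquad g_b(e_{b+1})=\beta_b,\qquad g_b(y)=-100.
\end{gather*}
In particular, these forms are primitive.

The forms $t_0,\ldots,t_{B-1}$ take the value $1$ at $y$ and lie, in
this order, on a parabola. Hence the cone
$K=\{t_0,\ldots,t_{B-1}\ge 0\}$ has extremal generators
$e_1,\ldots,e_{B-1},v$, where
$$
t_j(v)=\frac{j(B-1-j)}{B(B-1)}.
$$
Note that $u(v)<0$ and $t_*(v)=-1$. From $t_{b-1}+t_{b+1}=u+2t_b$ we get
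\begin{equation}\label{cap}
g_b\le 3u-97t_b \quad\mbox{on } K.
\end{equation}

\begin{defn}
Let $a=(a_1,\ldots,a_s)\in\R_{\ge 0}^s$, $h>0$ and $\sigma\ge 0$. Set
$$
\Pi(a,h,\sigma)=K\cap\{t_*\ge-\sigma,\ u\le h,\
g_b\le a_b \mbox{ for } 1\le b\le s\}.
$$
We call $(a,h,\sigma)$ {\em admissible} if $a_1/\alpha_1\le h$ and all
the other numbers $a_b/\alpha_b$, $a_b/\beta_b$ are at most $h/2$.
\end{defn}

Put $f_b=\min\{t_b,a_b-g_b\}$ for $1\le b\le s$, and $f_b=t_b$ for the
remaining indices $0\le b\le B-1$. For $1\le b\le B-1$, let
$$
\gamma_b=\{f_{b-1}=f_b=0,\ 0\le u\le h\}.
$$

\begin{lem}\label{vertices}
Let $(a,h,\sigma)$ be admissible, and write $\Pi=\Pi(a,h,\sigma)$.
\begin{itemize}
\item[(1)] The set $\gamma_b$ is a polygonal path in $\Pi$, starting
at $0$ and parametrized by $u\in[0,h]$. On it,
$0\le t_{b-1},t_b\le u/32$.
\item[(2)] For each $j\in\{b-1,b\}\cap[1,s]$, the path has exactly one
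point where $t_j=0$ and $g_j=a_j$, which we call a {\em break}. We have
$t_j=0$ before this break and $g_j=a_j$ after it. The first break is
$\mu e_b$, where $\mu$ is the least of those numbers
$a_{b-1}/\beta_{b-1}$, $a_b/\alpha_b$ which are defined. It is the break
of an index attaining this minimum.
\item[(3)] At a point of $\Pi$ with $u>0$, at most two of the $f_b$
vanish. If two vanish, their indices are consecutive.
\item[(4)] The set $\Pi$ is the convex hull of the breaks and
endpoints of the paths $\gamma_b$, and of the three points
$$
\sigma v,\qquad \sigma v+(h-\sigma u(v))e_0,\qquad
\sigma v+(h-\sigma u(v))e_B.
$$
\end{itemize}
\end{lem}

\begin{proof}
(1) In the coordinates $t_{b-1},t_b,u$, the equations $f_b=f_{b-1}=0$ are
\begin{equation}\label{path}
\begin{aligned}
100\,t_b&=\max\{0,\ \alpha_bu-a_b+(\beta_b-\alpha_b)(t_{b-1}-t_b)\},\\
100\,t_{b-1}&=\max\{0,\ \beta_{b-1}u-a_{b-1}
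+(\alpha_{b-1}-\beta_{b-1})(t_b-t_{b-1})\}.
\end{aligned}
\end{equation}
For an index outside $[1,s]$, the right hand side is replaced by $0$.
The right hand sides are $4$-Lipschitz in $(t_{b-1},t_b)$, for the
maximum norm, and $3$-Lipschitz in $u$. By the contraction principle,
there is a unique solution for each $u$. It vanishes at $u=0$, and it is
piecewise linear with slopes of absolute value at most $3/96=1/32$.

On $\gamma_b$ we have $t_{b-2},t_{b+1}\ge 31u/32$. Since the sequence
$(t_j)$ is convex, $t_j\ge 31u/32$ for all $j\ne b-1,b$. Hence
$\gamma_b\subset K$, and $g_j\le 0$ for these $j$ by~\eqref{cap}. A
point of $\gamma_b$ differs from $ue_b$ by an arithmetic progression,
whose terms of index $0,\ldots,B-1$ are at most $Bu/32$ in absolute
value. So $t_*\ge (B-1)u-Bu/16\ge 0$, and $\gamma_b\subset\Pi$.

(2) Along the path, the second entry of each maximum in~\eqref{path}
is nonpositive at $u=0$ and has slope at least $1-4/32$. So it vanishes
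for exactly one $u\ge 0$. Until one of these entries vanishes, the path
is $ue_b$. It remains to see that the breaks have $u\le h$. For $b=1$,
the only break has $u=a_1/\alpha_1$. Let $b\ge 2$. At the break of index
$b$ we have $\alpha_bu-a_b\le u/16$, so $u\le 2a_b/\alpha_b\le h$. The
same argument applies to the index $b-1$.

(3) If $f_b=0$, then $t_b\le 3u/97$ by~\eqref{cap}. Suppose that also
$f_{b'}=0$ for some $b'\ge b+2$. By convexity, $t_{b+2}\le 3u/97$. This
contradicts $t_b+t_{b+2}=u+2t_{b+1}\ge u$.

(4) The polyhedron $K\cap\{t_*\ge-\sigma\}$ has vertices $0$ and
$\sigma v$, and its recession cone is generated by $e_0,\ldots,e_B$.
Hence $\Pi$ is bounded. The face $t_*=-\sigma$ of this polyhedron is
$\sigma v+\R_{\ge 0}e_0+\R_{\ge 0}e_B$. For $1\le b\le s$, the form
$3u-97t_b$ is negative at $v,e_0,e_B$. It is also negative at the
nonzero points of $K\cap\{u\le 0\}$. By~\eqref{cap}, the inequalities
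$g_b\le a_b$ therefore hold strictly at the nonzero points of that face
and of $K\cap\{u\le 0\}$. So the three displayed points lie in $\Pi$.
Together with $0$, they include every vertex of $\Pi$ with $u\le 0$ or
$t_*=-\sigma$.

Let $x$ be any other vertex. If two of the $f_b$ vanish at $x$, then
$x$ lies on some $\gamma_b$ by (3), so it is a break or an endpoint.
Otherwise $x$ must satisfy $t_b=0$, $g_b=a_b$ and $u=h$ for some $b$.
The first two equations place $x$ on the segment from
$(a_b/\alpha_b)e_b$ to $(a_b/\beta_b)e_{b+1}$. By admissibility, $b=1$
and $x=he_1$, which is the endpoint of $\gamma_1$.
\end{proof}

From now on, set $a_b=\alpha_b\lambda_b=\beta_b\lambda_{b+1}$ and
$\mathbf 1=(1,\ldots,1)$. Define
$$
\Phi=\Pi(a,1,0),\qquad \Delta=\Pi(\mathbf 1-a,100,3),\qquad
\Psi=\Pi(\mathbf 1,101,3).
$$
All three parameter triples are admissible.

\begin{lem}\label{sum}
We have $\Psi=\Phi+\Delta$. Moreover, there is a positive integer $D$,
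independent of the ladder and of $B$, such that $3^sD\,\Phi$ and
$B(B-1)D\,\Psi$ are lattice polytopes.
\end{lem}

\begin{proof}
Each break of $\gamma_b$, and its endpoint on $u=h$, is the solution
of three of the equations
$$
t_{b-1}=0,\quad t_b=0,\quad g_{b-1}=\mathrm{const},\quad
g_b=\mathrm{const},\quad u=\mathrm{const}.
$$
These three equations are independent, as one reads off
from~\eqref{path}. By Lemma~\ref{vertices}.(2), their choice depends
only on the order of the breaks. For $\Phi$, the numbers
$a_{b-1}/\beta_{b-1}$ and $a_b/\alpha_b$ are equal for $2\le b\le s$.
Hence the order is the same for $\Delta$ and $\Psi$, and either order
may be used for $\Phi$.

The parameters of $\Psi$ are the sums of those of $\Phi$ and $\Delta$.
So every point listed in Lemma~\ref{vertices}.(4) for $\Psi$ is the sum
of the corresponding points for $\Phi$ and $\Delta$. This gives
$\Psi\subseteq\Phi+\Delta$. The opposite inclusion follows by adding
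inequalities.

In the basis $t_{b-1},t_b,u$, the matrices of the above systems belong
to a fixed finite set. Let $D$ be a common multiple of their
determinants. The right hand sides lie in $3^{-s}\Z$ for $\Phi$, and in
$\Z$ for $\Psi$. The remaining listed points lie in $M$ for $\Phi$, and
in $\frac{1}{B(B-1)}M$ for $\Psi$.
\end{proof}

\begin{lem}\label{edges}
The triangles
$$
\Theta_b=\conv(0,\lambda_be_b,\lambda_{b+1}e_{b+1})\qquad(1\le b\le s)
$$
are faces of $\Phi$, and their shortest edge has length
$\lambda_{s+1}$. Every other edge of $\Phi$ has length at least
$\epsilon_0$, where $\epsilon_0>0$ is independent of the ladder and of
$B$.
\end{lem}

\begin{proof}
By Lemma~\ref{vertices}, the breaks for $\Phi$ are the points
$\lambda_be_b$, $1\le b\le s+1$. In the plane $t_b=0$, the inequalities
$t_{b\pm1}\ge 0$ and $g_b\le a_b$ cut out $\Theta_b$. Hence
$\Theta_b=\Phi\cap\{t_b=0\}$. The vectors $e_b,e_{b+1}$ are part of a
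basis of $M$, and one of $\lambda_b,\lambda_{b+1}$ is an integer multiple
of the other. So the edges of $\Theta_b$ have lengths $\lambda_b$,
$\lambda_{b+1}$ and $\min\{\lambda_b,\lambda_{b+1}\}$. This proves the
first statement.

Let $x_b$ be the endpoint of $\gamma_b$ on $u=1$, and put $x_0=e_0$,
$x_B=e_B$. A vertex of $\Phi$ is either one of the $x_b$, or one of the
points $0,\lambda_2e_2,\ldots,\lambda_{s+1}e_{s+1}$, which have
$u\le 1/3$. For $b\ge 2$, the facets through $\lambda_be_b$ are among
those given by $t_{b-1},t_b,g_{b-1},g_b$. Hence an edge with both ends
in $\{u\le 1/3\}$ is an edge of some $\Theta_b$.

Let $E$ be any other edge. If $t_*=0$ on $E$, then $E$ is an edge of the
lattice triangle $\conv(0,e_0,e_B)$, so its length is at least $1$.
Otherwise apply Lemma~\ref{vertices}.(3) to its midpoint. It shows that,
for some $b$, the edge is cut out by two of the forms
$t_{b-1},t_b,g_{b-1},g_b,u$. Hence $u$ and $t_{b-1}-t_b$ are bounded by
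an absolute constant on the primitive direction of $E$.

The form $t_{b-1}-t_b$ equals $j-b$ at $e_j$, and differs from $j-b$ by
at most $1/32$ at $x_j$. If both ends of $E$ are among the $x_j$, this
form changes by at least $15/16$ along $E$. If only one end is, then
$u$ changes by at least $2/3$. In both cases the length of $E$ is bounded
below by a positive absolute constant.
\end{proof}

\section{Accumulation points of $\Len_d$}

We now realize a rescaled copy of $\Phi$ as a face of an anticanonical
polytope. This polytope is a Cayley sum, that is the convex hull of two
polytopes in parallel hyperplanes. Its parallel slices are weighted
Minkowski sums of the two polytopes, and its faces meeting both
hyperplanes correspond to the faces of their Minkowski sum
(see~\cite{HRS}). Set
$$
\epsilon_1=\min\{\epsilon_0,\ 1/D,\ 1/18\}.
$$

\begin{prop}\label{example}
Let $d\ge 5$, and let $\lambda=2^p3^{-q}\le\epsilon_1$ with $p,q$
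positive integers. For infinitely many positive integers $m$, there is a
$d$-dimensional toric Fano variety $X$ of Picard number one such that
$$
l(X)=\Big(1+\frac1m\Big)\frac{\lambda}{101},\qquad
i(X)\le 3^{-q},\qquad r(X)\le 6q+d+602.
$$
\end{prop}

\begin{proof}
Take the ladder of Lemma~\ref{ladder}. Let $B$ be the least integer
with $B\ge s+2$ and $B\equiv 2 \pmod{606}$. Then $B$ is even, and
$B(B-1)$ is prime to $3$ and to $101$. So there are infinitely many
$m>0$ with
$$
m\equiv 0 \pmod{B(B-1)},\qquad m\equiv -1\pmod{101\cdot 3^s}.
$$
Use coordinates $(x,w,z)$ on $M\oplus\Z^{d-4}\oplus\Z$. Let $P_0$ be
the convex hull of
$$
\tfrac{1}{101}\Phi\times\{0\}\times\{0\}\quad\mbox{and}\quad
\tfrac{m}{101}(\Delta-y)\times[-m,m]^{d-4}\times\{1\}.
$$

(1) We first determine the facets. Write the defining inequalities of
$\Phi$ and of $\Psi-y$ as $\langle\nu,x\rangle+\varphi\ge 0$ and
$\langle\nu,x\rangle+\psi\ge 0$. The data are
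$$
\begin{array}{c|cccc}
\nu & t_b & t_* & -g_b & -u\\ \hline
\varphi & 0 & 0 & a_b & 1\\
\psi & 1 & 1 & 101 & 101
\end{array}
$$
On $\Phi$, equality is attained at $0$, $0$, $\lambda_be_b$ and $e_1$,
respectively. By Lemma~\ref{sum}, the polytope
$(1-z)\Phi+mz(\Delta-y)$ has the normal fan of $\Psi$ for $0<z<1$. Its
constant term for a facet normal $\nu$ is
$(1-z)\varphi+mz(\psi-\varphi)$. The face $z=0$ of $P_0$ has dimension
$3\le d-2$, so it is not a facet. Hence every facet of $P_0$ is given by
$1-z\ge 0$, by some $mz\pm w_j\ge 0$, or by
\begin{equation}\label{facet}
101\langle\nu,x\rangle+(m\psi-(m+1)\varphi)z+\varphi\ge 0
\end{equation}
for a column of the table.

If $\psi=1$, the linear part of~\eqref{facet} is $(101\nu,0,m)$, which
is primitive. If $\psi=101$, the linear part is $101$ times a primitive
form, because $(m+1)\varphi\in 101\Z$. At the point
$o=(0,0,\frac{1}{m+1})$, the left hand side of~\eqref{facet} equals
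$\frac{m}{m+1}\psi$. The functions $1-z$ and $mz\pm w_j$ equal
$\frac{m}{m+1}$ there. So $o$ has lattice distance $\frac{m}{m+1}$ from
every facet, and
$$
P=\Big(1+\frac1m\Big)(P_0-o)
$$
is anticanonical. Let $X$ be the corresponding toric Fano variety.
There are at most $B+s+2d-5$ facets. Since $B\le s+607$ and
$s=p+q\le 3q$, we get $r(X)\le 6q+d+602$.

(2) Next we show that $X$ has Picard number one. The triangles
$\frac{1}{101}\Theta_1,\ldots,\frac{1}{101}\Theta_s$ are faces of $P_0$
in $\{z=0\}$, and consecutive ones share an edge. The face of $\Phi$ on
which $t_0=t_1=0$ is $[0,e_1]$. The corresponding face of $\Delta$ is
the point $0$, because $1-a_1=0$. Therefore
$$
\Theta_0=\conv\Big((0,0,0),\ \big(\tfrac{1}{101}e_1,0,0\big),\
\big(-\tfrac{m}{101}y,(m,\ldots,m),1\big)\Big)
$$
is a face of $P_0$. It shares an edge with $\frac{1}{101}\Theta_1$.

The vertex $(0,0,0)$ lies on the facets $mz\pm w_j=0$, and on the
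facets~\eqref{facet} with $\varphi=0$. The vertices
$(\frac{1}{101}\lambda_be_b,0,0)$ and $(\frac{1}{101}e_1,0,0)$ lie on
those with $\nu=-g_b$ and $\nu=-u$, respectively. The last vertex of
$\Theta_0$ lies on $z=1$. Thus Lemma~\ref{triangles} applies.

(3) Finally we measure the edges of $P_0$. By Lemma~\ref{edges}, the
shortest edge in $\{z=0\}$ has length $\lambda/101$. The lengths of the
edges in $\{z=1\}$ are proportional to $m$, so they exceed $1$ once $m$
is large. Every other edge has edge vector
$$
\big(\tfrac{1}{101}(mx'-x),\ (\pm m,\ldots,\pm m),\ 1\big),
$$
where $x$, $x'$ and $x+x'$ are vertices of $\Phi$, $\Delta-y$ and
$\Psi-y$, respectively. By Lemma~\ref{sum} and the congruences on $m$,
$$
mx'-x=m(x+x')-(m+1)x\in\tfrac1DM.
$$
Such an edge therefore has length at least $1/(101D)\ge\lambda/101$.
This proves the formula for $l(X)$.

Put $c=(1+\frac1m)/101$. The polytope $P$ has edges of lengths $c$ and
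$c\,2^p3^{-q}$. Both are integer multiples of $i(X)$, hence so is
$c\,3^{-q}$. In particular, $i(X)\le 3^{-q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Set $\delta=\epsilon_1/101$. Since $\log 2/\log 3$ is irrational,
the numbers $2^p3^{-q}$ with $p,q\ge 1$ are dense in $\R_{>0}$. By
Proposition~\ref{example}, each number $2^p3^{-q}/101$ in $(0,\delta]$
is a limit of elements of $\Len_d$. Hence the closure of $\Len_d$
contains $[0,\delta]$, and $\Len_d$ contains strictly increasing
infinite sequences.

(2) This is Corollary~\ref{acc}.

(3) The lower bound is Proposition~\ref{index}. For optimality, choose
$2^p3^{-q}\in[\epsilon_1/2,\epsilon_1]$ with $q\to\infty$, and let $X$
be given by Proposition~\ref{example}. Then $l(X)\ge\delta/2$ and
$i(X)\to 0$, so the lower bound forces $r(X)\to\infty$. Since
$r(X)\le 6q+d+602$ and $\log 3>1$, we have
$i(X)\le 3^{-q}\le\exp(-r(X)/6)$ for large $q$.
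\end{proof}

\end{document}
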